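\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathfrak{t}}
\newcommand{\tc}{\mathfrak{t}_{co}}
\newcommand{\nd}{\mathcal{N}_{\mathfrak{t}}(1)}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}

\title[A short proof of minimality]{A short proof that the homeomorphism group of a surface without boundary is minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of de la Nuez Gonz\'alez: on the homeomorphism group of a surface without boundary, a Hausdorff group topology contained in the compact-open topology must be equal to it. The argument takes place in a single chart, and the only result of surface topology it needs is the Sch\"onflies theorem for polygons. With small changes it applies to all topological manifolds without boundary of dimension at least $4$.
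\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This note is concerned with the following property of topological groups, surveyed in \cite{DM}.

\begin{definition}
A Hausdorff group topology $\T$ on a group $G$ is minimal if every Hausdorff group topology on $G$ contained in $\T$ equals $\T$.
\end{definition}

Let $\HH(X)$ be the group of homeomorphisms of a space $X$. Its compact-open topology $\tc$ has as a subbase the sets $[K,U]=\{g\mid g(K)\subseteq U\}$ with $K$ compact and $U$ open.

\begin{fact}[Arens \cite{Arens}]\label{f:arens}
If $X$ is Hausdorff, locally compact and locally connected, then $(\HH(X),\tc)$ is a topological group.
\end{fact}

Our manifolds are topological and Hausdorff, and need not be compact, connected or orientable. For a manifold $X$, the subgroup $\HH_{c0}(X)$ consists of the homeomorphisms joined to the identity by a compactly supported isotopy. We give a new proof of the main result of \cite{dlN1}.

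\begin{theorem}[de la Nuez Gonz\'alez]\label{t:main}
If $X$ is a surface without boundary and $\HH_{c0}(X)\leq G\leq\HH(X)$, then the compact-open topology on $G$ is minimal.
\end{theorem}

For metrizable $1$-manifolds, Gartside and Glyn \cite{GG} showed that $\tc$ is contained in every Hausdorff group topology on $\HH(X)$. Chang and Gartside \cite{CG} showed that this stronger property fails for compact manifolds of dimension at least $2$, and that for these even minimality fails if the boundary is non-empty. The proof of Theorem \ref{t:main} in \cite{dlN1} places stabilizers of embedded graphs inside the neighbourhoods of the identity of a coarser topology, and then untangles pairs of graphs by removing bigons. A second proof, in \cite{dlN2}, goes through diffeomorphism groups and a Morse-type analysis of isotopies, and also covers connected smoothable manifolds of dimension at least $5$.

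The proof below needs no triangulations, transversality, Dehn twists or bigons, and no result from those two papers. Since it is local, it also gives the following, which to our knowledge is new in dimension $4$ and for non-smoothable manifolds.

\begin{theorem}\label{t:high}
Theorem \ref{t:main} remains true when $X$ is a topological manifold without boundary of dimension $n\geq4$.
\end{theorem}

For compact $X$, every homomorphism from $(\HH(X),\tc)$ to a separable topological group is continuous, by Rosendal \cite{Ros} for surfaces and Mann \cite{Mann} in general. Applying this to the identity map, as in \cite{dlN1,dlN2}, we obtain:

\begin{corollary}
If $X$ is a closed manifold of dimension $2$ or at least $4$, then $\HH(X)$ carries no separable Hausdorff group topology other than $\tc$.
\end{corollary}

\paragraph{\bf Outline of the proof}
Fix $X$ and $G$ as in Theorem \ref{t:main} and a Hausdorff group topology $\T\subseteq\tc$ on $G$. Write $\nd$ for the set of $\T$-neighbourhoods of the identity. Call a set $\V$-small if everything supported near it lies in $\V\in\nd$.

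Section \ref{s:prelim} shows that elements $\T$-close to the identity cannot move a given disk off itself. In Section \ref{s:square} we move a square off itself using a slight horizontal move and vertical pushes along the segments of a fine grid. The main step is in Section \ref{s:arcs}. Given one long arc that is $\W$-small for a suitable $\W$, we put a translate of a piece of it in each cell of the grid and straighten all these translates at once. This makes the vertical pushes close to the identity, which is impossible. So $\W$-small arcs are short, and elements close to the identity cannot stretch a tiny disk far. This gives $\T=\tc$ in Section \ref{s:end}. Section \ref{s:high} treats higher dimensions.

Two ingredients come from earlier work. Lemma \ref{l:meet} is the commutator argument used in \cite{CG}. The idea of studying homeomorphisms supported near arcs, and of contradicting the Hausdorff property with a product of bounded length, comes from \cite{dlN1,dlN2}. What we add is the argument of Sections \ref{s:square} and \ref{s:arcs}.

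\section{Preliminaries}\label{s:prelim}

Products of homeomorphisms are applied from right to left. A homeomorphism is supported in $A$ if it is the identity outside $A$, and $G_A$ denotes the group of elements of $G$ supported in $A$. Note that $gG_Ag^{-1}=G_{g(A)}$.

\medskip
\paragraph{\bf Charts}
Until the end of Section \ref{s:arcs} we fix an open subset of $X$ identified with $\R^2$. Distances are Euclidean, and $B_r$ is the open disk of radius $r$ about the origin. A compactly supported homeomorphism $h$ of $\R^2$ extends by the identity to $X$. The Alexander isotopy $h_t(z)=t\,h(z/t)$, $h_0=\mathrm{id}$, shows that the extension lies in $\HH_{c0}(X)\leq G$.

\begin{observation}\label{o:eps}
Given $\V\in\nd$ and $r>0$, there is $\epsilon>0$ such that $\V$ contains every homeomorphism supported in $B_r$ that moves each point by at most $\epsilon$.
\end{observation}

\begin{proof}
Since $\T\subseteq\tc$, the set $\V$ contains a finite intersection of sets $G\cap[K_i,U_i]$ with $K_i\subseteq U_i$. Take $\epsilon$ less than the distance from $K_i\cap\overline{B_r}$ to $\R^2\setminus U_i$ for every $i$.
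\end{proof}

The next lemma is our only use of the assumption that $\T$ is Hausdorff.

\begin{lemma}\label{l:meet}
For every $r>0$ we have $\{g\in G\mid g(B_r)\cap B_r\neq\emptyset\}\in\nd$.
\end{lemma}

\begin{proof}
Choose $f,h\in G_{B_r}$ that do not commute. The set of $g$ with $[f,ghg^{-1}]\neq1$ is $\T$-open and contains $1$. If $g(B_r)\cap B_r=\emptyset$, then $f$ and $ghg^{-1}$ are supported in disjoint sets and commute, so $g$ is not in this set.
\end{proof}

\paragraph{\bf Small sets}
For $\V\subseteq G$, we say that $A\subseteq X$ is \emph{$\V$-small} if $G_O\subseteq\V$ for some open set $O\supseteq A$. In that case every subset of $A$ is $\V$-small, and $g(A)$ is $g\V g^{-1}$-small for every $g\in G$.

\begin{lemma}\label{l:translate}
Given $\V\in\nd$ and $r>0$, there is $\W\in\nd$ such that $A+v$ is $\V$-small whenever $A\subseteq B_2$ is $\W$-small and $|v|\leq r$.
\end{lemma}

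\begin{proof}
Let $\chi:\R^2\to[0,1]$ be compactly supported, $\frac1{2r}$-Lipschitz and equal to $1$ on $B_2$. For $|v|\leq r$, the contraction principle shows that $t_v(z)=z+\chi(z)v$ is a compactly supported homeomorphism. The map $v\mapsto t_v$ is continuous for $\tc$, hence for $\T$. So $(v,g)\mapsto t_vgt_v^{-1}$ is a continuous map $\overline{B_r}\times(G,\T)\to(G,\T)$, equal to $1$ on $\overline{B_r}\times\{1\}$. By compactness of $\overline{B_r}$ there is $\W\in\nd$ with $t_v\W t_v^{-1}\subseteq\V$ for all $|v|\leq r$. Finally, $t_v(A)=A+v$.
\end{proof}

\paragraph{\bf Arcs in a rectangle}
Arcs are embedded. The following standard fact comes from applying the Sch\"onflies theorem for polygons (see \cite{Moise}) on each side of the arcs.

\begin{fact}\label{f:schoenflies}
Let $\alpha,\beta$ be polygonal arcs in a closed rectangle $R$ that have the same endpoints and meet $\partial R$ exactly in those endpoints. Then some homeomorphism of $R$ fixes $\partial R$ pointwise and takes $\alpha$ onto $\beta$.
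\end{fact}

\section{Moving a square off itself}\label{s:square}

Let $m\geq1$ be an integer, $\ell=1/m$ and $N=2m^2$. Tile $Q=[-1,1]^2$ by $N$ rectangles $R_1,\dots,R_N$ of width $2\ell$ and height $\ell$, numbered row by row starting from the bottom. Let $e_i$ be the vertical segment joining the midpoints of the horizontal sides of $R_i$. Put $\xi_j=-1+(2j-1)\ell$, so that the $e_i$ lie on the lines $x=\xi_1,\dots,x=\xi_m$.

We will cut off homeomorphisms of the line in the usual way. If $\phi$ is a compactly supported homeomorphism of $\R$ and $\rho:\R\to[0,1]$ is continuous with compact support, then
\begin{equation}\label{e:cut}
(x,y)\mapsto\bigl(x,\;(1-\rho(x))\,y+\rho(x)\,\phi(y)\bigr)
\end{equation}
is a compactly supported homeomorphism of $\R^2$, increasing on each vertical line.

\begin{lemma}\label{l:square}
Let $O_i\subseteq\R^2$ be an open neighbourhood of $e_i$ for $1\leq i\leq N$. There are $c_i\in G_{O_i}$, and $s\in G_{B_3}$ moving each point by at most $2\ell$, such that $c=c_N\cdots c_1$ satisfies $csc(Q)\cap Q=\emptyset$.
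\end{lemma}

\begin{proof}
Choose $c_i$ of the form \eqref{e:cut}, supported in a thin rectangle around $e_i$ inside $O_i$, so that it lowers no point and takes the lower end of $e_i$ strictly above its upper end. Then $c$ preserves each vertical line, is increasing on it, and lowers no point. Passing through the rows in order, we see that $c$ takes each of $(\xi_1,-1),\dots,(\xi_m,-1)$ above the line $y=1$. By continuity and monotonicity there is an open set $J\subseteq\R$ containing $\xi_1,\dots,\xi_m$ such that
\begin{equation}\label{e:lift}
c\bigl(J\times[-1,\infty)\bigr)\subseteq\R\times(1,\infty).
\end{equation}

The compact set $F=[-1,1]\setminus J$ contains none of the points $\xi_0,\dots,\xi_{m+1}$, and each interval $[\xi_j,\xi_{j+1}]$ with $0\leq j\leq m$ has an endpoint in $J$. Pushing towards that endpoint in each interval, we get a homeomorphism $\sigma$ of $\R$ that fixes all the $\xi_j$, is supported in $[\xi_0,\xi_{m+1}]\subseteq[-2,2]$ and satisfies $\sigma(F)\subseteq J$. It moves each point by at most $2\ell$. Cut it off by \eqref{e:cut}, with the roles of $x$ and $y$ exchanged. This gives $s$, supported in $[-2,2]^2\subseteq B_3$, which preserves heights, moves each point by at most $2\ell$, and satisfies $s(x,y)=(\sigma(x),y)$ for $|y|\leq1$.

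Let $(x,y)\in Q$ and write $c(x,y)=(x,y')$, so that $y'\geq-1$. If $y'>1$, then $csc(x,y)$ has height greater than $1$, because neither $s$ nor $c$ lowers any point. If $y'\leq1$, then $x\in F$ by \eqref{e:lift}. Hence $s(x,y')\in J\times[-1,1]$, and $csc(x,y)$ again has height greater than $1$ by \eqref{e:lift}.
\end{proof}

\section{Small arcs are short}\label{s:arcs}

\begin{lemma}\label{l:short}
There is $\W\in\nd$ such that every $\W$-small polygonal arc in $B_2$ has diameter less than $1$.
\end{lemma}

\begin{proof}
Using Lemma \ref{l:meet}, Observation \ref{o:eps} and Lemma \ref{l:translate} in turn, choose:
\begin{enumerate}
\item[(a)] $\V=\V^{-1}\in\nd$ such that $g(B_1)\cap B_1\neq\emptyset$ for all $g\in\V^7$;
\item[(b)] $\ell=1/m$ such that $\V$ contains every homeomorphism supported in $B_3$ that moves each point by at most $3\ell$;
\item[(c)] $\V_1,\W\in\nd$ such that $\V_1^N\subseteq\V$, where $N=2m^2$, and such that $A+v$ is $\V_1$-small whenever $A\subseteq B_2$ is $\W$-small and $|v|\leq4$.
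\end{enumerate}

Suppose that $\beta\subseteq B_2$ is a $\W$-small polygonal arc of diameter at least $1$. Shorten $\beta$ until its diameter is exactly $\ell$, and then replace it by the subarc between two of its points $a,b$ with $|a-b|=\ell$. Conditions (a)--(c) are unaffected by rotating the coordinates about the origin, so we may assume that $b=a+(0,\ell)$. Every point of $\beta$ is at distance at most $\ell$ from both $a$ and $b$, and therefore
\[
\beta\setminus\{a,b\}\subseteq a+(-\ell,\ell)\times(0,\ell).
\]

Consider the tiling of Section \ref{s:square}, and let $\beta_i$ be the translate of $\beta$ with the same endpoints as $e_i$. By the inclusion above, $\beta_i$ lies in $R_i$ and meets $\partial R_i$ exactly in its endpoints. The translation vector has length less than $2+\sqrt2$, so $\beta_i$ is $\V_1$-small by (c).

Applying Fact \ref{f:schoenflies} in each tile gives a single homeomorphism $u$, supported in $Q$ and preserving every tile, with $u(e_i)=\beta_i$ for all $i$. The tiles have diameter $\sqrt5\,\ell<3\ell$, so $u\in\V$ by (b).

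Each $e_i=u^{-1}(\beta_i)$ is now $u^{-1}\V_1u$-small, so it has an open neighbourhood $O_i\subseteq\R^2$ with $G_{O_i}\subseteq u^{-1}\V_1u$. Let $c$ and $s$ be given by Lemma \ref{l:square} for these neighbourhoods. Then $s\in\V$ by (b), and
\[
c\in(u^{-1}\V_1u)^N=u^{-1}\V_1^Nu\subseteq\V^3 .
\]
So $csc$ belongs to $\V^7$ and moves $Q\supseteq B_1$ off itself, contradicting (a).
\end{proof}

\section{Concluding the proof}\label{s:end}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $U\subseteq X$ be open and $p\in U$. We first find an open set $D_p\ni p$ and $\W_p\in\nd$ such that $g(D_p)\subseteq U$ for all $g\in\W_p$.

Take a chart $\R^2\subseteq U$ with origin $p$. Let $\W$ be given by Lemma \ref{l:short}, and choose $\W_0=\W_0^{-1}\in\nd$ with $\W_0^3\subseteq\W$. By Observation \ref{o:eps}, the disk $D_p=B_r$ is $\W_0$-small for some $0<r\leq1$. By Lemma \ref{l:meet},
\[
\W_p=\{g\in\W_0\mid g(D_p)\cap D_p\neq\emptyset\}\in\nd .
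\]
For $g\in\W_p$, the set $g(D_p)$ is open, connected and $\W$-small, and it contains a point $z\in B_1$. Suppose that it is not contained in $B_2$. By connectedness, the component of $z$ in $g(D_p)\cap B_2$ then accumulates on $\partial B_2$, so it contains a point at distance greater than $1$ from $z$. A polygonal arc in this component joining the two points contradicts Lemma \ref{l:short}. Hence $g(D_p)\subseteq B_2\subseteq U$.

Now let $K\subseteq U$ be compact. Cover $K$ by finitely many of the sets $D_p$. The intersection of the corresponding $\W_p$ is contained in $[K,U]$. Thus every $\tc$-neighbourhood of the identity in $G$ belongs to $\nd$. Both topologies are group topologies (Fact \ref{f:arens}), so $\T=\tc$.
\end{proof}

\section{Higher dimensions}\label{s:high}

Only Fact \ref{f:schoenflies} and Lemma \ref{l:square} depend on the dimension. The first is replaced by a consequence of the following theorem.

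\begin{fact}[Zeeman \cite{Zee}]\label{f:zeeman}
If $n-k\geq3$, then every pair consisting of a PL $n$-ball and a properly embedded PL $k$-ball in it is PL homeomorphic to the standard pair.
\end{fact}

\begin{proof}[Proof of Theorem \ref{t:high}]
Work in a chart $\R^n$, with the last coordinate as height. Tile $Q=[-1,1]^n$ by $N=2m^n$ translates $R_i$ of $[0,2\ell]^{n-1}\times[0,\ell]$, numbered layer by layer from the bottom, and let $e_i$ be the vertical axis of $R_i$.

\emph{Straightening.} Let $\beta_i$ be a polygonal arc in $R_i$ with the same endpoints as $e_i$, meeting $\partial R_i$ only there. Fact \ref{f:zeeman} gives a homeomorphism $h$ of $R_i$ with $h(e_i)=\beta_i$. It permutes the endpoints of $e_i$, so the radial extension $\hat h$ of $h|_{\partial R_i}$ from the centre of $R_i$ preserves $e_i$. Then $h\hat h^{-1}$ fixes $\partial R_i$ pointwise and takes $e_i$ onto $\beta_i$.

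\emph{Moving the cube.} Choose the $c_i$ as in Lemma \ref{l:square}, with supports in $O_i\cap(-2,2)^n$, and let $c=c_N\cdots c_1$. As before, there is an open set $J\subseteq\R$ containing $\xi_1,\dots,\xi_m$ such that $c$ takes $J^{n-1}\times[-1,\infty)$ above height $1$. Define $\sigma$ from $J$ as in that lemma.

For $I\subseteq\{1,\dots,n-1\}$, let $\sigma_I$ apply $\sigma$ to the coordinates in $I$ and leave the others unchanged. Cutting off one coordinate at a time as in \eqref{e:cut}, we get $s_I$, supported in $[-3,3]^n$ and moving points by at most $2n\ell$, that agrees with $\sigma_I$ on the invariant cube $[-2,2]^n$. Since $c$ is supported in this cube, $s_I^{-1}cs_I=\sigma_I^{-1}c\,\sigma_I$. This map preserves vertical lines and lowers no point. For $x\in[-1,1]^{n-1}$ and $I=\{k\mid x_k\notin J\}$, it takes $\{x\}\times[-1,\infty)$ above height $1$. So the product of these $2^{n-1}$ conjugates of $c$, in any order, moves $Q$ off itself.

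\emph{Conclusion.} Repeat the proof of Lemma \ref{l:short} with $5\cdot2^{n-1}$ in place of $7$ in (a), with $B_{3n}$ and $2n\ell$ in place of $B_3$ and $3\ell$ in (b), and with $N=2m^n$ and $|v|\leq n+2$ in (c). We get $u,s_I\in\V$ and $c\in\V^3$. Each $s_I^{-1}cs_I$ then lies in $\V^5$, and their product contradicts (a). Section \ref{s:end} applies unchanged.
\end{proof}

In dimension $3$ the arc $\beta_i$ may be knotted in its tile, so the straightening step fails and the argument does not decide that case.

\begin{thebibliography}{99}

\bibitem{Arens}
R. Arens, \emph{Topologies for homeomorphism groups}, Amer. J. Math. 68 (1946), 593--610.

\bibitem{CG}
X. Chang and P. Gartside, \emph{Minimum topological group topologies}, J. Pure Appl. Algebra 221 (2017), 2010--2024.

\bibitem{dlN1}
J. de la Nuez Gonz\'alez, \emph{The compact-open topology on the homeomorphism group of a surface without boundary is minimal}, arXiv:2210.17280, 2022.

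\bibitem{dlN2}
J. de la Nuez Gonz\'alez, \emph{The compact-open topology on the diffeomorphism or homeomorphism group of a smooth manifold without boundary is minimal in almost all dimensions}, arXiv:2303.11227, 2023.

\bibitem{DM}
D. Dikranjan and M. Megrelishvili, \emph{Minimality conditions in topological groups}, in Recent Progress in General Topology III, Springer, 2014, 229--327.

\bibitem{GG}
P. Gartside and A. Glyn, \emph{Autohomeomorphism groups}, Topology Appl. 129 (2003), 103--110.

\bibitem{Mann}
K. Mann, \emph{Automatic continuity for homeomorphism groups and applications}, Geom. Topol. 20 (2016), 3033--3056.

\bibitem{Moise}
E. E. Moise, \emph{Geometric Topology in Dimensions 2 and 3}, Graduate Texts in Mathematics 47, Springer, 1977.

\bibitem{Ros}
C. Rosendal, \emph{Automatic continuity in homeomorphism groups of compact 2-manifolds}, Israel J. Math. 166 (2008), 349--367.

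\bibitem{Zee}
E. C. Zeeman, \emph{Unknotting combinatorial balls}, Ann. of Math. (2) 78 (1963), 501--526.

\end{thebibliography}

\end{document}
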